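\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[An upper bound theorem for rigid isotopy classes]{An upper bound theorem for rigid isotopy classes of geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realizations of a graph $G$ as a geometric graph in $\R^d$ form an open set $W_{G,d}$, whose components are the rigid isotopy classes of $G$. We determine, at the logarithmic scale, how these classes are distributed among the graphs on $n$ vertices. For $d$ fixed, the largest number of classes of a single graph is $n^{\lceil d/2\rceil n+o(n)}$. For $0\le\theta<\lceil d/2\rceil$, the number of graphs with at least $n^{\theta n}$ classes is $n^{\min\{d-\theta,\,d+1-2\theta\}n+o(n)}$. The same holds for total Betti numbers. The upper bounds come from an analogue of the Upper Bound Theorem for systems of bi-affine inequalities, which roughly halves the exponent given by the bounds of Milnor, Thom and Warren.

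We also find the order of the logarithm of the largest total Betti number uniformly in $d$ and $n$. In particular, the largest Floer number of a graph on $n$ vertices is $2^{\Theta(n^2)}$. Finally, the homology of every finite complex is a direct summand of the cohomology of $W_{G,d}$, for a suitable $G$ and all large $d$.
\end{abstract}

\section{Introduction}

A configuration $P=(p_1,\dots,p_n)\in\R^{d\times n}$ determines a labeled graph $G(P)$, in which $e=\{i,j\}$ is an edge when
\[q_e(P)=\|p_i-p_j\|^2-1\]
is negative. Let $\Delta_{d,n}$ be the union of the quadrics $\{q_e=0\}$. Configurations outside $\Delta_{d,n}$ are called \emph{nondegenerate}. For a labeled graph $G$ on $n$ vertices put
\[W_{G,d}=\{P\in\R^{d\times n}\setminus\Delta_{d,n}\mid G(P)=G\}.\]

\begin{definition}
The connected components of $W_{G,d}$ are the \emph{rigid isotopy classes} of $G$ in $\R^d$. Their number is $b_0(W_{G,d})$. We write $b(W_{G,d})$ for the sum of all Betti numbers with $\Z_2$ coefficients.
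\end{definition}

Belotti, Lerario and Newman \cite{BLN} studied these spaces in two regimes, and left a basic question open in each. For $d$ fixed and $n\to\infty$, what is the relation between rigid isotopy classes and graphs? For $d\to\infty$ they proved that $b(W_{G,d})$ is eventually equal to a constant $\beta(G)$, the \emph{Floer number} of $G$. What can this number, and the homology it counts, be? We answer the first question at the logarithmic scale. For the second, we find the maximal growth of $\beta(G)$ and prove a universality theorem.

\subsection{The case $n\to\infty$}
Let $\#_{d,n}$ be the number of graphs with $W_{G,d}\neq\emptyset$. By \cite{BLN}, for fixed $d$,
\begin{equation}\label{eq:known}
\#_{d,n}=n^{dn+O(n)}\qquad\text{and}\qquad b_0(\R^{d\times n}\setminus\Delta_{d,n})=n^{dn+O(n)}.
\end{equation}
The count of graphs for $d=2$ is due to McDiarmid and M\"uller \cite{MM}, and Sauermann \cite{Sa} counted general algebraically defined classes.

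So an average graph has at most $e^{O(n)}$ rigid isotopy classes. For an individual graph, the only upper bound we know of is $n^{dn+O(n)}$, which comes from the general estimates for sign conditions \cite{Mi,Wa,BPR}. In the other direction, the graph with no edges has total Betti number $n!$. Our main result gives the true exponent, together with the whole distribution.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and let $G$ range over the labeled graphs on $n$ vertices. As $n\to\infty$:
\begin{enumerate}
\item $\max_G b_0(W_{G,d})=n^{\lceil d/2\rceil n+o(n)}$;
\item for every fixed $0\le\theta<\lceil d/2\rceil$,
\[\#\{G\mid b_0(W_{G,d})\ge n^{\theta n}\}=n^{\varphi(\theta)n+o(n)},\qquad \varphi(\theta)=\min\{d-\theta,\ d+1-2\theta\}.\]
\end{enumerate}
Both statements remain true with $b$ in place of $b_0$.
\end{theorem}

The exponent $\lceil d/2\rceil$ is familiar when only one point moves. Lifting to the paraboloid in $\R^{d+1}$ turns balls into halfspaces, so McMullen's Upper Bound Theorem \cite{McM} shows that a union of $n$ balls has $O(n^{\lceil d/2\rceil})$ voids. Edelsbrunner and Pach \cite{EP} proved that congruent balls attain this order. When all the points move, one cannot multiply these bounds, because the polytope containing each point depends on the positions of the others. We overcome this with a general result, which does not involve distances.

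A \emph{bi-affine system of width $r$} on $(\R^D)^n$ is a finite family of functions $F_\alpha$ of $(x_1,\dots,x_n)$ of the following kind. Each $F_\alpha$ depends on two variables $x_i,x_j$ with $i\ne j$ and is affine in each of them separately. We call $i,j$ the \emph{ends} of $\alpha$, and at most $r$ indices $\alpha$ have the same ends. Let $\Sigma$ be the set of sign vectors $(\operatorname{sign}F_\alpha(x))_\alpha$ with no zero entry.

\begin{theorem}\label{thm:biaffine}
Fix $D\ge2$, $r$ and $C$. For every bi-affine system of width $r$ on $(\R^D)^n$:
\begin{enumerate}
\item[(a)] every Hamming ball of radius $Cn$ contains at most $n^{\lfloor D/2\rfloor n+o(n)}$ elements of $\Sigma$;
\item[(b)] at most $n^{Dn+o(n)}$ pairs of elements of $\Sigma$ are at Hamming distance at most $Cn$.
\end{enumerate}
The terms $o(n)$ depend only on $D$, $r$ and $C$.
\end{theorem}

Warren's bound gives $|\Sigma|\le n^{Dn+O(n)}$, so (a) halves the exponent. Part (b) is an $n$--point version of the theorem of Aronov, Matou\v sek and Sharir \cite{AMS} on sums of squares of cell complexities. It is responsible for the change of slope of $\varphi$ at $\theta=1$. The proof uses random samples and bottom-vertex triangulations, as in \cite{HW,Cl}. The new step is to localize the points in rounds, so that the vertices of the simplices chosen in one round act as constraints in the later ones.

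For the lower bounds we use a multipartite family of balls in the spirit of \cite{EP}. Its voids are fragile, so the graph must force the centers to stay in place with polynomial precision, using only $o(n)$ vertices. Forcing distances by finite configurations goes back to discrete forms of the Beckman--Quarles theorem \cite{Ty}; see \cite{AAKR} for intersection graphs. Proposition~\ref{prop:pin} provides the quantitative form that we need.

\subsection{The case $d\to\infty$}
When the dimension is allowed to grow, we obtain the order of the exponent uniformly in both parameters.

\begin{theorem}\label{thm:uniform}
There are absolute constants $c,C>0$ such that, for all $d\ge1$ and $n\ge2$ and with $\mu=\min\{d,n\}$,
\[c\,\mu n\log\frac{2n}{\mu}\ \le\ \log\max_G b(W_{G,d})\ \le\ C\,\mu n\log\frac{2n}{\mu}.\]
Moreover, the largest Floer number of a graph on $n$ vertices satisfies
\[2^{(1/48-o(1))n^2}\le\max_G\beta(G)\le 9^{n^2}.\]
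\end{theorem}

The homology counted by $\beta(G)$ can also be arbitrarily complicated.

\begin{theorem}\label{thm:universal}
Let $X$ be a simplicial complex with $p\ge2$ vertices and $f$ facets. There is a graph $G$ on $p+f+3$ vertices such that, for all $d\ge p$ and all $i\ge0$, the group $\widetilde H_i(X;\Z)$ is a direct summand of $H^{d-2-i}(W_{G,d};\Z)$.
\end{theorem}

Constructions of Mn\"ev type \cite{Mn,KM} concern a dimension fixed in advance, whereas here one graph works in all large dimensions. We detect cohomology by linking with a complex of common neighborhoods, a variant of Dowker's complex \cite{Do}. A related complex is used in \cite{FHV} to bound sign-rank.

Two finer questions remain open. We do not determine the constant in the exponent of $\max_G\beta(G)$. Also, the errors $n^{o(n)}$ in Theorem~\ref{thm:main} are too large to decide whether the \emph{average} number of classes is bounded for $d\ge2$, as it is for $d=1$ \cite{BLN}.

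\section{Preliminaries}

\subsection{Three counting tools}
We use the following standard results.

\emph{Milnor's bound} \cite{Mi}. A subset of $\R^N$ defined by equations of degree at most $2$ has total Betti number at most $2\cdot3^{N-1}$.

\emph{Warren's bound} \cite{Wa,PR}. For $m\ge N\ge2$, a family of at most $m$ polynomials of degree at most $k$ on $\R^N$ has at most $(50km/N)^N$ sign vectors, zero entries being allowed.

\emph{Shearer's inequality} \cite{CGFS}. Let $\mathcal R$ be a finite nonempty set of functions on a finite set $A$. Let $A'$ be a random subset containing each element of $A$ with probability $\rho$, and let $\mathcal R_{A'}$ be the set of restrictions to $A'$. Then $\rho\log|\mathcal R|\le\mathbb E\log|\mathcal R_{A'}|$.

\subsection{Cells of hyperplane arrangements}
The \emph{pulling triangulation} of a polytope with ordered vertices is defined recursively: one cones the first vertex over the pulling triangulations of the facets that do not contain it. It depends only on the face lattice and the order. Let $t(c)$ be the largest number of $D$--simplices in a pulling triangulation of a $D$--polytope $c$.

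\begin{lemma}\label{lem:cells}
Fix $D\ge2$, and let $c$ range over the bounded closed $D$--cells of an arrangement of at most $m$ hyperplanes in $\R^D$, with $m\ge2$. Then
\[\max_c t(c)=O(m^{\lfloor D/2\rfloor})\qquad\text{and}\qquad\sum_c t(c)^2=O(m^D\log^Dm).\]
\end{lemma}

\begin{proof}
The number $t(c)$ is at most the number of complete flags of faces of $c$. Translate the hyperplanes slightly and generically. Then $c$ becomes a simple polytope $c'$, whose normal fan refines that of $c$. Hence $c$ has at most as many flags as $c'$, and $t(c)\le D!\,f_0(c')$, where $f_0$ counts vertices. A further small perturbation puts the arrangement in general position without changing the numbers $f_0(c')$. Now $f_0(c')=O(m^{\lfloor D/2\rfloor})$ by \cite{McM}. By \cite{AMS}, the squares of the face numbers of the cells sum to $O(m^D\log^{\lfloor D/2\rfloor-1}m)$.
\end{proof}

\subsection{From Betti numbers to sign vectors}
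Put $\sigma_e(G)=-1$ if $e$ is an edge of $G$ and $\sigma_e(G)=1$ otherwise. Thus $W_{G,d}$ is given by the inequalities $\sigma_e(G)q_e>0$.

\begin{lemma}\label{lem:morse}
For all $d$ and $n$ there are numbers $\epsilon_e>0$ with the following property. Let $f(G)$ be the number of sets $H$ of at most $dn$ pairs for which some $P\in W_{G,d}$ has $|q_e(P)|<\epsilon_e$ for $e\in H$ and $|q_e(P)|>\epsilon_e$ for $e\notin H$. Then $b(W_{G,d})\le2\cdot4^{dn}f(G)$ for every $G$.
\end{lemma}

\begin{proof}
Let $M_G=\{\|P\|^2\le R,\ \sigma_e(G)q_e\ge\epsilon_e\text{ for all }e\}$. These compact sets exhaust $W_{G,d}$, whose homology is finite dimensional. So for $R$ large and the $\epsilon_e$ small, $b(W_{G,d})\le b(M_G)$ for all $G$. By Sard's theorem we may assume that the hypersurfaces $q_e=\pm\epsilon_e$ and $\|P\|^2=R$ meet transversally. Then $M_G$ is a manifold with corners.

By Morse theory on such manifolds \cite{GM}, $b(M_G)$ is at most the number of critical points of a generic linear function on the strata. A stratum is specified by the set $H$ of pairs with $|q_e|=\epsilon_e$, and by whether $\|P\|^2=R$. Its critical points are nondegenerate solutions of a Lagrange system of at most $2dn$ equations of degree at most $2$. There are at most $4^{dn}$ of them, by B\'ezout's theorem. If the stratum is nonempty, transversality gives $|H|\le dn$ and provides a nearby point showing that $H$ is counted by $f(G)$.
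\end{proof}

\section{Increasing the number of points}

\subsection{Bi-affine systems}

\begin{proof}[Proof of Theorem~\ref{thm:biaffine}]
Choose a witness $x=(x_1,\dots,x_n)$ for each $\tau\in\Sigma$, and a cube in $\R^D$ containing all the points of all the witnesses in its interior. We write $F_\alpha(\,\cdot\,,u)$ for the affine function of one end obtained by putting $u$ at the other end. Perturb the constant terms of the $F_\alpha$ generically, so little that all the witnesses keep their signs. We can then assume:
\begin{equation}\label{eq:generic}
\parbox{0.85\textwidth}{for each witness and each $j$, at most $D$ of the functions $F_\alpha(\,\cdot\,,x_l)$, where $\alpha$ has ends $j,l$, vanish at any one point.}
\end{equation}

In case (a), let $\sigma$ be the center of the ball, and call its elements $\tau\in\Sigma$ \emph{records}. In case (b), a record is an ordered pair $(\tau,\tau')$ at distance at most $Cn$, and we put $\sigma=\tau$. In this case the constructions below are carried out in two \emph{copies}, one for each witness, and we describe them for $\tau$.

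Fix an integer $T\ge2$. Implied constants may depend on $D,r,C,T$. Given a partition $\{1,\dots,n\}=V_1\cup\dots\cup V_T$, call $\alpha$ \emph{crossing} if its ends lie in different parts. Put $\kappa=\lfloor D/2\rfloor$ in case (a) and $\kappa=D$ in case (b). We will prove that, for every partition,
\begin{equation}\label{eq:claim}
\text{the records have at most $n^{\kappa n}(\log n)^{O(n)}$ restrictions to the crossing indices.}
\end{equation}
For a uniformly random partition, each index is crossing with probability $1-1/T$. Shearer's inequality then bounds the number of records by $n^{\kappa nT/(T-1)+o(n)}$. Since $T$ is arbitrary, the theorem follows.

\smallskip
\emph{Step 1: enclosing each point in a simplex.} Fix a record and put
\[\rho_t=(\log n)^{-2t},\qquad L_t=(\log n)^{2t+1}.\]
In round $t=1,\dots,T$ we choose a simplex $\Gamma_j\ni x_j$ for each $j\in V_t$. Say that $\alpha$, with ends $j,l$, is \emph{bad for $j$} if $\tau_\alpha F_\alpha(u,x_l)\le0$ for some vertex $u$ of $\Gamma_j$. We will ensure that
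\begin{equation}\label{eq:bad}
\text{only $O(L_t)$ indices are bad for each $j\in V_t$.}
\end{equation}

Let $j\in V_t$. Each $\alpha$ with ends $j,l$ gives a \emph{test function} $F_\alpha(\,\cdot\,,x_l)$ for $j$. If $l$ belongs to an earlier part, $\alpha$ also gives the test functions $F_\alpha(\,\cdot\,,u)$, for the vertices $u$ of $\Gamma_l$. We say that $l$ \emph{owns} these functions. Such a function is \emph{violated} at a point if its sign there is $-\tau_\alpha$.

Choose $S_t\subseteq\{1,\dots,n\}$ by including each element independently with probability $\rho_t$. Call $j\in V_t$ \emph{regular} if, in every copy, each test function for $j$ owned by an element of $S_t$ has at $x_j$ the corresponding sign $\sigma_\alpha$. In particular $\tau_\alpha=\sigma_\alpha$ for these $\alpha$.

If $j$ is irregular, then $S_t$ contains an $l$ joined to $j$ by some $\alpha$ such that, in some copy, either $\tau_\alpha\ne\sigma_\alpha$, or $l$ is in an earlier part and $\alpha$ is bad for $l$. By \eqref{eq:bad} for the earlier rounds there are $O(nL_{t-1})$ such $\alpha$. So the expected number of irregular $j$ is $O(nL_{t-1}\rho_t)=O(n/\log n)$.

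Next, for each $j\in V_t$ consider the $O(n^D)$ points that are the unique common zero of $D$ functions, taken among all the test functions for $j$ and the equations of the facets of the cube. Suppose that more than $(D+2)L_t$ elements own a function violated at such a point. Then $S_t$ misses all of them with probability at most $n^{-D-2}$. By the union bound and Markov's inequality we can fix $S_t$ so that this never happens in any copy, and so that both $|S_t|$ and the number of irregular $j$ are $O(n/\log n)$.

For irregular $j$ put $\Gamma_j=\{x_j\}$. No index is bad for such a $j$. For regular $j$, the test functions owned by $S_t$ cut the cube into cells, and $x_j$ is interior to one of them. This cell is specified by the \emph{label}
\[\lambda_j=(\sigma_\alpha\mid\alpha\text{ joins $j$ to an element of }S_t),\]
which is the same in both copies. Let $\Gamma_j$ be a $D$--simplex containing $x_j$ in a pulling triangulation of the cell; the order of the vertices is specified in Step 3. No function owned by $S_t$ is violated on the cell. By the choice of $S_t$,
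\begin{equation}\label{eq:net}
\text{only $O(L_t)$ test functions for $j$ are violated at a vertex of $\Gamma_j$.}
\end{equation}
Together with \eqref{eq:generic}, this gives \eqref{eq:bad}.

\smallskip
\emph{Step 2: the simplices determine almost all the signs.} Let $\alpha$ be crossing, with ends $l$ and $j$, where $l$ is in the earlier part. Call $\alpha$ \emph{ambiguous} if $F_\alpha$ takes both signs on pairs consisting of a vertex of $\Gamma_l$ and a vertex of $\Gamma_j$. The nonzero number $F_\alpha(x_l,x_j)$ is a convex combination of these values. So if $\alpha$ is not ambiguous, their signs determine $\tau_\alpha$.

Suppose that $\alpha$ is ambiguous. If $j$ is irregular, then $\alpha$ is bad for $l$. If $j$ is regular, then one of the test functions given by $\alpha$ is violated at a vertex of $\Gamma_j$. By \eqref{eq:bad} and \eqref{eq:net} there are only $O(nL_T)$ ambiguous indices.

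\smallskip
\emph{Step 3: counting.} Let $E$ consist of the irregular elements and the elements of the sets $S_t$. These sets can be specified in $e^{O(n)}$ ways. The positions $x_l$ with $l\in E$, in all the copies, form a vector $\xi$ of $O(n/\log n)$ real numbers.

Every vertex of every $\Gamma_j$ is a rational function of $\xi$ from a short list. To see this, define the following expressions for $j\in V_t$, by induction on $t$ and separately in each copy.
\begin{itemize}
\item A \emph{function expression} is the equation of a facet of the cube, or $F_\alpha(\,\cdot\,,x_l)$ with $l\in E$, or $F_\alpha(\,\cdot\,,u)$ with $u$ a point expression for an $l$ in an earlier part. Here $\alpha$ has ends $j,l$.
\item A \emph{point expression} is $x_j$, if $j\in E$, or the common zero of $D$ function expressions for $j$, written by Cramer's rule.
\end{itemize}
There are $n^{O(1)}$ expressions, and their degrees in $\xi$ are $O(1)$. Fix an order on them, and order the vertices of a cell by the first expression that represents each.

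Consider the denominators of the point expressions, and the numerators of the values of the function expressions for $j$ at the point expressions for $j$, for all $j$. By Warren's bound these polynomials in $\xi$ have
\[\bigl(n^{O(1)}\bigr)^{O(n/\log n)}=e^{O(n)}\]
sign vectors. Fix one of them.

Now specify the simplices in the order of the rounds, as tuples of point expressions. Given the earlier simplices, the fixed sign vector determines which labels $\lambda$ define a cell for $j$. It also determines the vertices and the face lattice of that cell $c_\lambda$, and hence its triangulation. Different labels give different cells. In case (a) the label is known, and Lemma~\ref{lem:cells} leaves $O(n^{\lfloor D/2\rfloor})$ choices for $\Gamma_j$. In case (b) we choose a label and a simplex in each copy. By Cauchy--Schwarz and Lemma~\ref{lem:cells}, the number of choices is at most
\[\sum_\lambda t(c_\lambda)\,t(c'_\lambda)=O(n^D\log^Dn).\]
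In all there are at most $n^{\kappa n}(\log n)^{O(n)}$ choices of simplices.

The data specified so far determine the ambiguous indices, and the signs at all the other crossing indices. By Warren's bound in $Dn$ variables, the $O(nL_T)$ ambiguous functions have $(\log n)^{O(n)}$ sign vectors in each copy. This proves \eqref{eq:claim}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For $d$ fixed,
\begin{gather*}
\max_Gb(W_{G,d})\le n^{\lceil d/2\rceil n+o(n)},\\
\sum_Gb(W_{G,d})\le n^{dn+o(n)},\qquad \sum_Gb(W_{G,d})^2\le n^{(d+1)n+o(n)}.
\end{gather*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:morse} it suffices to prove these bounds for $f(G)$. Lift $p_i$ to $(p_i,z_i)\in\R^{d+1}$ with $z_i=\|p_i\|^2$. Then $q_{ij}=z_i+z_j-2\langle p_i,p_j\rangle-1$. Hence the functions $q_e$, $q_e-\epsilon_e$ and $q_e+\epsilon_e$ form a bi-affine system of width $3$, with $D=d+1$.

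Each set $H$ counted by $f(G)$ gives an element of $\Sigma$, which determines both $G$ and $H$. This element is at distance $|H|\le dn$ from the vector whose three entries at $e$ equal $\sigma_e(G)$. So Theorem~\ref{thm:biaffine}(a) gives the first bound, and Theorem~\ref{thm:biaffine}(b) gives the third. The second is Warren's bound for the same polynomials in the original $dn$ variables.
\end{proof}

\subsection{Holding points in place}
We write $z^{(1)}$ for the first coordinate of $z\in\R^d$, and $e_1,\dots,e_d$ for the standard basis.

\begin{proposition}\label{prop:pin}
Fix $d\ge2$ and $\epsilon>0$. There is a constant $C$ with the following property. Let $0<\delta<1/C$, and let $Z$ be a finite nonempty set of points with $0.99\le\|z\|\le1.01$ and $|z^{(1)}|\le0.01$. Then there is a nondegenerate configuration $P^0$ of at most $C|Z|\delta^{-\epsilon}$ points, including a point $p^0_z$ for each $z\in Z$, such that:
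\begin{enumerate}
\item all the other points of $P^0$ are at distance at least $1/C$ from the unit sphere;
\item there is a continuous map $P\mapsto g_P$ from the rigid isotopy class of $P^0$ to the isometry group of $\R^d$, with $g_{P^0}=\mathrm{id}$ and $\|g_P(p_z)-z\|<\delta$ for all $P$ and all $z\in Z$.
\end{enumerate}
\end{proposition}

The idea is that a slightly bent chain controls the distance between its ends much more precisely than we need to control the chain itself. This allows a recursion in which the required precision decreases.

\begin{proof}
Implied constants depend only on $d$. Fix $R=R(d)\ge1$ and $d+2$ points in general position in the ball $B(Re_1,R/100)$, at mutual distances at least $2$. Their dilates $a_0,\dots,a_{d+1}$ by a large factor $K$ are the \emph{anchors}. We will choose $K$, and then $\tau_0\le K^{-4}$, depending only on $d$ and $\epsilon$. We assume $\delta<\tau_0$. Let $\Omega$ be the closed ball of radius $2RK$ about the origin. Put $h=\tau_0^2/(4K^2)$, and fix a finite $h$--dense set in $\Omega$ that misses the unit sphere. We call it the \emph{net}.

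\smallskip
\emph{The construction.} Every point $p$ will have a \emph{tolerance} $\tau(p)\le\tau_0$. We start with the net, which has tolerance $\tau_0$, and with $Z$ and the anchors, which have tolerance $\delta$. Each point $z$ is \emph{tied} to $d+1$ anchors at distance at least $K$ from it. Such anchors exist, since at most one anchor is closer.

To tie $z$ to $a$, put $\tau=\tau(z)$, $s=\tau/K^2$ and $k=\lceil\|z-a\|/2\rceil+1$. Draw two polygonal chains from $a$ to $z$. Each consists of two straight arms with $k$ links each, meeting at an \emph{apex}. The links have length $1-s$ in the first chain and $1+s$ in the second. We have $k=O(K)$. The apexes are within $O(\sqrt K)$ of the midpoint of $az$, so the chains lie in $\Omega$. The directions of the arms are within $O(K^{-1/2})$ of $u=(z-a)/\|z-a\|$.

Assign to the apexes the number $K^{1/4}\tau$, and to the other interior points of the chains the number $\tau^{3/4}$. Note that $K^{1/4}\tau\le\tau^{3/4}$. If the number assigned to a point is less than $\tau_0$, add the point to the configuration with that tolerance, and tie it in turn. Otherwise use a net point within distance $h$ in its place. The latter happens only if $\tau\ge\tau_0^{4/3}$, and then $2h<s$. So in all cases the links of the first chain are shorter than $1$, and those of the second are longer than $1$. Tying a net point creates no new points.

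Tolerances grow by a factor at least $K^{1/4}$ at each step, so the process ends. Let $S(\tau)$ be the largest number of points generated by a point of tolerance $\tau<\tau_0$, including itself, and put $S(\tau)=0$ for $\tau\ge\tau_0$. Then
\[S(\tau)\le1+2(d+1)S(K^{1/4}\tau)+C_1K\,S(\tau^{3/4}),\qquad C_1=C_1(d).\]
Choose $K$ with $2(d+1)K^{-\epsilon/4}\le1/3$, and then $\tau_0$ with $C_1K\tau_0^{\epsilon/4}\le1/3$. Induction gives $S(\tau)\le3\tau^{-\epsilon}$, which proves the bound on the size. Finally, perturb the points other than the anchors by a tiny amount to get a nondegenerate configuration $P^0$.

\smallskip
\emph{Proof of (1).} The net is fixed and misses the unit sphere, so we need only consider the other points. Let $\Pi$ be the halfspace $\{x^{(1)}\ge1.1\}$. It contains the anchors, all the apexes, and hence all the chains of a point of $\Pi$. If $\|z\|\le3$ and $K$ is large, the $i$th point on the arm leaving $z$ is within $i/40$ of $z+ie_1$. For $z\in Z$ this point lies in $\Pi$ if $i\ge2$. If $i=1$, it has norm between $1.3$ and $3$ and first coordinate at least $0.9$, so the interior points of its own chains lie in $\Pi$. Thus every point created has norm at least $1.1$ before the perturbation.

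\smallskip
\emph{Proof of (2).} Consider a configuration $P$ in the class of $P^0$ whose first $d+1$ anchors are affinely independent. Let $g_P$ be the isometry, given by the Gram--Schmidt process, that sends their oriented affine flag to that of $a_0,\dots,a_d$. For each point $p$ of the construction, let $v_p$ be the displacement from $p$ to the corresponding point of $g_P(P)$. We claim that
\begin{equation}\label{eq:improve}
\|v_p\|\le\tau(p)\text{ for all }p\quad\Longrightarrow\quad\|v_p\|\le\tau(p)/2\text{ for all }p.
\end{equation}
Given this, the set where $g_P$ is defined and these inequalities hold is open and closed in the class, and it contains $P^0$. This proves (2).

Assume the left side of \eqref{eq:improve}, and let $z$ be tied to $a$, with $\tau,s,u$ as above. Measure displacements along the two chains from the positions before rounding to the net. They are at most $2K^{1/4}\tau$ at the apexes, and at most $2\tau^{3/4}$ everywhere. Consider a link with unit direction $u'$, and let $w$ be the difference of the displacements of its ends. In the first chain $\|(1-s)u'+w\|<1$, so $\langle u',w\rangle<s$. In the second $\|(1+s)u'+w\|>1$, so $\langle u',w\rangle>-s-\|w\|^2$.

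Sum these inequalities along each chain. They telescope on each arm, and for a chain with apex $c$ the sum of the left sides is
\[\langle u,v_z-v_a\rangle+O\bigl(K^{-1/2}(\|v_a\|+\|v_c\|+\|v_z\|)\bigr).\]
The two chains bound it from opposite sides. Since $\tau\le K^{-4}$, we obtain
\begin{equation}\label{eq:tie}
|\langle u,v_z-v_a\rangle|=O\bigl(K^{-1/4}\tau+Ks+K\tau^{3/2}\bigr)=O(K^{-1/4}\tau).
\end{equation}

All pairs of anchors are tied. The complete framework on the anchors is infinitesimally rigid. The choice of $g_P$ gives $v_{a_0}=0$ and $v_{a_i}\in\operatorname{span}(a_1-a_0,\dots,a_i-a_0)$ for $i\le d$, which excludes nonzero infinitesimal isometries. The shape of the framework does not depend on $K$. So \eqref{eq:tie} gives $\|v_a\|=O(K^{-1/4}\delta)$ for every anchor $a$.

For any other point $z$, the $d+1$ directions $u$ to its anchors span $\R^d$. They do so uniformly, by compactness after rescaling by $1/K$. As $\delta\le\tau(z)$, \eqref{eq:tie} gives $\|v_z\|=O(K^{-1/4}\tau(z))$. This proves \eqref{eq:improve} for $K$ large.
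\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Fix $d\ge1$ and an integer $0\le k\le\lceil d/2\rceil$. There are at least $n^{\varphi(k)n-o(n)}$ graphs on $n$ vertices, each with at least $n^{kn-o(n)}$ rigid isotopy classes in $\R^d$.
\end{proposition}

\begin{proof}
For $k=0$ this is \eqref{eq:known}. For $d=k=1$ take the graph with no edges, which has $n!$ classes. Assume now $d\ge2$ and $k\ge1$, and put $J=d-k+1$. Then $J\ge\max\{k,2\}$ and $J-k=\varphi(k)$.

\smallskip
\emph{The balls.} Write $\R^d=\R^k\oplus\R^{J-1}$. Let $\nu_1,\dots,\nu_J$ be the vertices of a regular simplex inscribed in the unit sphere of the second summand. For a large integer $m$ put $w=m^{-3}$ and $\gamma=(2k-1)/8$. For $1\le a\le J$ and $0\le i\le m$ define
\[c_{a,i}=\begin{cases}Jwi\,e_a+r_{a,i}\nu_a,&\text{with }\|c_{a,i}\|^2=1+w^2(Ji^2-\gamma),\quad\text{if }a\le k,\\[2pt]
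r_{a,i}\nu_a,&\text{with }\|c_{a,i}\|^2=1-w^2\bigl(\gamma+\tfrac i{8m}\bigr),\quad\text{if }a>k.\end{cases}\]
The norm conditions determine $r_{a,i}>0$, and $r_{a,i}=1+O(m^{-4})$.

Consider the points $x=(ws,w^2u)$ with $s\in[0,m]^k$ and $\|u\|\le kJm^2$. For any $c$ within $m^{-8}$ of $c_{a,i}$, expanding the square gives
\begin{equation}\label{eq:expand}
w^{-2}(\|x-c\|^2-1)=\psi_{a,i}(s,u)+O(m^{-2}),
\end{equation}
where
\[\psi_{a,i}=\|s\|^2-\gamma-2\langle u,\nu_a\rangle+\begin{cases}J(s_a-i)^2-Js_a^2&\text{if }a\le k,\\ -i/(8m)&\text{if }a>k.\end{cases}\]
Call $c_{a,i}$ a \emph{wall} if $a\le k$ or $i=0$. Since $\sum_a\nu_a=0$, for all $i_1,\dots,i_k$ we have
\begin{equation}\label{eq:sum}
\sum_{a\le k}\psi_{a,i_a}+\sum_{a>k}\psi_{a,0}=J\Bigl(\sum_{a\le k}(s_a-i_a)^2-\gamma\Bigr).
\end{equation}

For $I\in\{0,\dots,m-1\}^k$ let $B_I$ be the set of the points $x$ above with $s\in I+[0,1]^k$. These sets have disjoint interiors. We claim that
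\begin{equation}\label{eq:sealed}
\text{at each point of $\partial B_I$, some wall has }\psi_{a,i}\le-1/8.
\end{equation}
If some coordinate of $s$ is an integer, take each $i_a$ to be an integer nearest to $s_a$. Then \eqref{eq:sum} is at most $J((k-1)/4-\gamma)=-J/8$, and the claim follows. If $\|u\|=kJm^2$, some $a$ has $\langle u,\nu_a\rangle\ge km^2$, and then $\psi_{a,0}\le-km^2$.

Next let $\lambda=(\lambda_a)_{a>k}\in\{0,\dots,m-1\}^{J-k}$. We define a point $x(I,\lambda)$ with $s=I+(\frac12,\dots,\frac12)$. For this $s$, the minimum of \eqref{eq:sum} over $i_1,\dots,i_k$ is $J/8$. The vector $(\langle u,\nu_a\rangle)_a$ can be any vector with zero sum. So we can choose $u$ such that
\[\psi_{a,0}=\frac{\lambda_a+1/2}{8m}\quad\text{for }a>k,\]
and such that the numbers $\min_i\psi_{a,i}$, $a\le k$, are equal. Their common value is at least $1/8$. All the $\psi_{a,0}$ are positive, which forces $\|u\|<kJm^2$, so $x(I,\lambda)$ is interior to $B_I$. By \eqref{eq:expand}, for $m$ large, this point is at distance greater than $1$ from every wall. For $a>k$, its distance to $c_{a,i}$ is less than $1$ if $i>\lambda_a$ and greater than $1$ otherwise. These statements survive moving the centers by $m^{-8}$.

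\smallskip
\emph{The graphs.} Fix $0<\epsilon<1/9$ and put $m=\lfloor n^{1-9\epsilon}\rfloor$. Apply Proposition~\ref{prop:pin} to the set of all the $c_{a,i}$, with $\delta=m^{-8}$. This gives a configuration $P^0$ with $n_0=O(m^{1+8\epsilon})=o(n)$ points. Add $n-n_0$ points $x(I_v,\lambda_v)$, with repetitions allowed.

The new points have norm $O(m^{-2})$, so they are pairwise adjacent. By Proposition~\ref{prop:pin}(1), their adjacencies to the auxiliary points of $P^0$ do not depend on any choice. Hence the configuration is nondegenerate. Its graph depends only on $(\lambda_v)_v$, and it determines $(\lambda_v)_v$. We get $m^{(J-k)(n-n_0)}$ graphs.

Fix one of them, and follow a rigid isotopy between two of its configurations. The first $n_0$ points stay in the class of $P^0$. After applying the isometries $g_P$, which are the identity at both ends, every wall stays within $\delta$ of its nominal position. The new points remain nonadjacent to the walls. By \eqref{eq:expand} and \eqref{eq:sealed}, the $v$th one cannot reach $\partial B_{I_v}$. So different sequences $(I_v)_v$ give different classes, and each graph has at least $m^{k(n-n_0)}$ classes. Letting $\epsilon\to0$ slowly completes the proof.
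\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
As $b_0\le b$, we need the upper bounds for $b$ and the lower bounds for $b_0$. Part (1) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}. The two sums in Proposition~\ref{prop:upper} show that the number of graphs with $b(W_{G,d})\ge n^{\theta n}$ is at most $n^{(d-\theta)n+o(n)}$, and at most $n^{(d+1-2\theta)n+o(n)}$.

For the lower bound in (2), choose a noninteger $\theta'$ with $\theta<\theta'<\lceil d/2\rceil$. Write $\theta'=k+\alpha$ with $k$ an integer and $0<\alpha<1$. Take the disjoint unions of a graph on the first $\lfloor(1-\alpha)n\rfloor$ vertices, given by Proposition~\ref{prop:lower} for $k$, and a graph on the remaining vertices, given by the same proposition for $k+1$. Placing the two parts far apart shows that
\[b_0(W_{G_1\sqcup G_2,d})\ge b_0(W_{G_1,d})\,b_0(W_{G_2,d}).\]
So each union has at least $n^{\theta'n-o(n)}\ge n^{\theta n}$ classes. Since $\varphi$ is affine on $[k,k+1]$, there are at least $n^{\varphi(\theta')n-o(n)}$ unions. Now let $\theta'\to\theta$. \qed

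\section{Increasing the dimension}

\subsection{Graphs from polytopes}
Let $Q$ be a convex polytope with vertex set $B$. Let $\mathcal F$ be a nonempty family of nonempty faces, with union $X$, and let $m\ge1$. We define a graph $G(Q,\mathcal F,m)$ whose vertices form three cliques:
\[U=B\cup\{o,x_1,\dots,x_m\},\qquad\{h_F\mid F\in\mathcal F\},\qquad\{y_1,\dots,y_m\}.\]
The other edges are as follows. The vertex $h_F$ is adjacent to $o$ and to the vertices of $F$. The vertex $y_v$ is adjacent to all of $U$ except $o$ and $x_v$. The graph has $|B|+|\mathcal F|+2m+1$ vertices.

\begin{proposition}\label{prop:dowker}
Let $G=G(Q,\mathcal F,m)$ and $d\ge\max\{2,\dim Q+1\}$. Then $\widetilde H_i(X;\Z)$ is a direct summand of $H^{d-2-i}(W_{G,d};\Z)$ for all $i\ge0$, and $b(W_{G,d})\ge b(X)^m$.
\end{proposition}

\begin{proof}
Coefficients are $\Z$ or $\Z_2$. We construct cohomology classes on $W_{G,d}$, and then a family of realizations that detects them.

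\smallskip
\emph{The classes.} Triangulate $Q$ without new vertices, and let $N$ be the union of $Q$ and the cone over $X$ with apex $o$. This is a model of the suspension of $X$, so each $c\in\widetilde H_i(X)$ gives a class $\Sigma c\in H_{i+1}(N)$.

A realization $P\in W_{G,d}$ extends linearly on simplices to a map $\pi_P:N\to\R^d$. The image of $Q$ lies in the open unit ball around $y_v$. The image of the cone over $F$ lies in the open unit ball around $h_F$. None of these balls contains $x_v$. We therefore get maps
\[\gamma_v:W_{G,d}\times N\to S^{d-1},\qquad(P,z)\mapsto\frac{x_v-\pi_P(z)}{\|x_v-\pi_P(z)\|}.\]
Let $\omega_v(c)\in H^{d-2-i}(W_{G,d})$ be the slant product of the pullback of the generator of $H^{d-1}(S^{d-1})$ with $\Sigma c$. On a cycle of realizations it measures the linking of $x_v$ with $\Sigma c$.

\smallskip
\emph{The parameter spaces.} Place $Q$ in $\R^{d-1}$. For distinct small $r_1,\dots,r_m>0$ let $Z_v$ be the set of points at distance $r_v$ from $X$. These compact sets are disjoint. Let $O$ be a small open metric neighborhood of $X$ containing them. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR}, $Z_v$ is a deformation retract of $O\setminus X$. The Mayer--Vietoris sequence of $\R^{d-1}=O\cup(\R^{d-1}\setminus X)$ shows that restriction to $Z_v$ is split injective on reduced cohomology. Composing with Alexander duality, we get split injections
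\[A_v:\widetilde H_i(X)\cong\widetilde H^{d-2-i}(\R^{d-1}\setminus X)\to\widetilde H^{d-2-i}(Z_v).\]

\smallskip
\emph{Heights and hyperplanes.} Given $(x_1,\dots,x_m)\in\prod_vZ_v$, we look for heights $t_v$ and affine functions $\ell_F,\ell_v$ on $\R^{d-1}$. The points of $B$ get height $0$. Among the lifted points of $B\cup\{x_1,\dots,x_m\}$, we require that exactly the vertices of $F$ lie below the graph of $\ell_F$, that exactly $x_v$ lies below the graph of $\ell_v$, and that none lies on any of these graphs.

Start with functions $\ell_F$ that vanish on $F$ and are negative on the rest of $Q$. Insert the points $x_v$ one at a time. We maintain that each function constructed equals the height at its designated points, and is smaller than the height at all the other points inserted. Let $\phi$ be the lower boundary of the convex hull of the points lifted so far, with $\phi=+\infty$ outside its projection. The point $x_v$ lies in no $F\in\mathcal F$ and differs from the earlier points $x_w$. So every function $\ell$ constructed so far has $\ell(x_v)<\phi(x_v)$. Choose $t_v$ greater than all these values $\ell(x_v)$ and less than $\phi(x_v)$. By convexity there is an affine $\ell_v$ with $\ell_v(x_v)=t_v$ that passes strictly below all the earlier points. At the end, add a small positive constant to all the functions.

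The requirements are strict linear inequalities in $(t_v,\ell_F,\ell_v)$. So a partition of unity gives a solution depending continuously on $(x_v)_v\in\prod_vZ_v$. Place $o$ at $(0,-M)$, with $M$ so large that it is always below all the graphs.

\smallskip
\emph{The realizations.} For small $\eta>0$, send each lifted point $(x,t)$ of $U$ to $p=(\eta^2x,\eta^3t)$. For an affine function $\ell(x)=\langle g,x\rangle+g_0$, define $y^\pm(\ell)=\pm(-\eta g,r)$, where $r>0$ is determined by $\|y^\pm(\ell)\|^2=1\pm2\eta^3g_0$. Then
\[\|p-y^\pm(\ell)\|^2-1=\pm2\eta^3(\ell(x)-t)+O(\eta^4).\]
Put $h_F=y^-(\ell_F)$ and $y_v=y^+(\ell_v)$. The three cliques lie near $0$, $-e_d$ and $e_d$. By compactness, a single small $\eta$ gives a continuous map $s:\prod_vZ_v\to W_{G,d}$.

\smallskip
\emph{The pairing.} Undo the scaling by $\eta$. The class $s^*\omega_v(c)$ is the pullback, under $(x_v,t_v)$, of the linking class of $\Sigma c$ in the fixed complex $N\subset\R^d$, where $Q$ lies at height $0$. Move the height $t_v$ linearly to $-1$. This homotopy avoids $Q$, because $t_v<\ell_v(x_v)<0$ whenever $x_v\in Q$. It avoids the cone if $M$ is large, because at bounded heights the cone lies over an $O(1/M)$--neighborhood of $X$.

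Let $\bar c$ be a chain in $Q$ with boundary $c$. The cycle $\Sigma c$ bounds the cone over $\bar c$, which meets the hyperplane at height $-1$ in $(1-1/M)\bar c$. A linking class is Poincar\'e dual to a bounding chain. Hence
\[s^*\omega_v(c)=\pm\,\mathrm{pr}_v^*A_v(c),\]
where $\mathrm{pr}_v$ is the projection to $Z_v$. Since $A_v$ is split injective, so is $\omega_v$, which proves the first assertion.

Over $\Z_2$, form the products of $m$ factors in which the $v$th factor is either $1$ or $\omega_v(c)$, with $c$ in a homogeneous basis of $\widetilde H_*(X)$. By the K\"unneth formula their pullbacks to $\prod_vZ_v$ are linearly independent. There are $b(X)^m$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Proposition~\ref{prop:dowker} with $Q$ the simplex on the vertices of $X$, with $\mathcal F$ the set of facets of $X$, and with $m=1$.
\end{proof}

\subsection{A bound independent of the dimension}

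\begin{lemma}\label{lem:gram}
If $G$ has $n\ge2$ vertices and $d\ge n$, then $b(W_{G,d})\le9^{n^2}$.
\end{lemma}

\begin{proof}
Translating $p_n$ to the origin retracts $W_{G,d}$ onto an open set $W$ of matrices $Y\in\R^{d\times(n-1)}$. Each $q_e$ is an affine function of $A=Y^TY$. The matrices of rank $r$ in $W$ form a manifold $W_r$. The long exact sequences with compact supports and Poincar\'e duality give $b(W)\le\sum_rb(W_r)$.

Let $\mathcal K_r$ be the set of positive semidefinite matrices $A$ of rank $r$ with $\sigma_e(G)q_e(A)>0$ for all $e$. Then $W_r\to\mathcal K_r$ is a fibre bundle with structure group $O(r)$. Its fibre is the Stiefel manifold of $r$--frames in $\R^d$, whose total Betti number is $2^r$. The monodromy has order at most $2$, so over $\Z_2$ the cohomology of the fibres is an iterated extension of constant local systems. The Serre spectral sequence gives $b(W_r)\le2^rb(\mathcal K_r)$.

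Now consider symmetric matrices $A,A',\Pi$ of size $n-1$, and real numbers $t_e$, satisfying
\[AA'=\Pi,\qquad\Pi A=A,\qquad\Pi A'=A',\qquad t_e\,q_e(A)=1.\]
These quadratic equations in $2n(n-1)$ variables force $\Pi$ to be the orthogonal projection onto the range of $A$, and $A'$ to be the pseudoinverse of $A$. The rank of $A$, which equals $\operatorname{tr}\Pi$, is locally constant on the solution set. Hence so is its signature, and so are the signs of the $q_e(A)$. Thus the disjoint union of the $\mathcal K_r$ is homeomorphic to a union of components of the solution set. Milnor's bound gives $b(W)\le2^n3^{2n(n-1)}\le9^{n^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
For $d\ge n$ the upper bounds follow from Lemma~\ref{lem:gram}. For $d\le n$ we use Lemma~\ref{lem:morse} and
\[f(G)\le\sum_{i\le dn}\binom{n^2}{i}\le(en/d)^{dn}.\]

If $d\le2$ or $n<12$, the lower bound is given by the graph with no edges, whose total Betti number is $n!$ \cite{BLN}. Otherwise put
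\[p=\lfloor\min\{d/3,n/12\}\rfloor,\qquad k=\lfloor n/(4p)\rfloor\ge3,\qquad m=\lfloor(n-1)/4\rfloor.\]
Let $Q$ be the join of $p$ convex $k$--gons $Q_1,\dots,Q_p$. It has dimension $3p-1\le d-1$. Let $\mathcal F$ consist of the $kp$ faces obtained by replacing one of the polygons with one of its vertices. Then $Q\setminus X$ is the product of an open simplex and the sets $Q_i\setminus\{\text{vertices}\}$. Each of the latter has compactly supported cohomology of dimension $k-1$. Since $Q$ is contractible, $b(X)=1+(k-1)^p$.

The graph $G(Q,\mathcal F,m)$ has $2kp+2m+1\le n$ vertices. We bring the number up to $n$ by adding adjacent twins of a vertex. This does not decrease $b$, since placing the twins at the same point as that vertex makes the old space a retract of the new one. Proposition~\ref{prop:dowker} gives
\[\log b(W_{G,d})\ge pm\log(k-1)\ge c\,\mu n\log(2n/\mu).\]
For $d\ge n$ the graph does not depend on $d$, and $\beta(G)\ge2^{pm}=2^{(1/48-o(1))n^2}$. \qed

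\section{Examples}

\begin{example}[$d=2$ and $d=3$]
A unit disk graph on $n$ vertices has at most $n^{n+o(n)}$ rigid isotopy classes. For $\theta<1$, exactly $n^{(2-\theta)n+o(n)}$ such graphs have at least $n^{\theta n}$ classes. In $\R^3$ the maximum is $n^{2n+o(n)}$. The number of graphs with at least $n^{\theta n}$ classes is $n^{(3-\theta)n+o(n)}$ for $\theta\le1$, and $n^{(4-2\theta)n+o(n)}$ for $1\le\theta<2$.
\end{example}

\begin{example}[Asymmetric graphs]
A graph with no nontrivial automorphism has $n!$ labeled copies. The third bound of Proposition~\ref{prop:upper} then gives $b(W_{G,d})\le n^{dn/2+o(n)}$. So in odd dimensions the extremal graphs of Theorem~\ref{thm:main} must have symmetries.
\end{example}

\begin{example}[Torsion]
The real projective plane has a triangulation with $6$ vertices and $10$ triangles. Theorem~\ref{thm:universal} gives a graph on $19$ vertices for which $H^{d-3}(W_{G,d};\Z)$ has a summand $\Z_2$ for every $d\ge6$. Triangulated Moore spaces give torsion of every order in the same way.
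\end{example}

\begin{thebibliography}{AAKR19}

\bibitem[AAKR19]{AAKR} A. Aamand, M. Abrahamsen, J. B. T. Knudsen and P. M. R. Rasmussen, \emph{Classifying convex bodies by their contact and intersection graphs}, arXiv:1902.01732.

\bibitem[AMS94]{AMS} B. Aronov, J. Matou\v sek and M. Sharir, \emph{On the sum of squares of cell complexities in hyperplane arrangements}, J. Combin. Theory Ser. A 65 (1994), 311--321.

\bibitem[BPR05]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. 133 (2005), 965--974.

\bibitem[BLN20]{BLN} M. Belotti, A. Lerario and A. Newman, \emph{Graph invariants from the topology of rigid isotopy classes}, arXiv:2008.03984.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CGFS86]{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

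\bibitem[Cla88]{Cl} K. L. Clarkson, \emph{A randomized algorithm for closest-point queries}, SIAM J. Comput. 17 (1988), 830--847.

\bibitem[Dow52]{Do} C. H. Dowker, \emph{Homology groups of relations}, Ann. of Math. 56 (1952), 84--95.

\bibitem[EP23]{EP} H. Edelsbrunner and J. Pach, \emph{Maximum Betti numbers of \v Cech complexes}, arXiv:2310.14801.

\bibitem[FHV26]{FHV} F. Frick, K. Hosseini and A. Vasileuski, \emph{A $\Z_2$-topological framework for sign-rank lower bounds}, arXiv:2604.01510.

\bibitem[GM88]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HW87]{HW} D. Haussler and E. Welzl, \emph{$\epsilon$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987), 127--151.

\bibitem[KM12]{KM} R. J. Kang and T. M\"uller, \emph{Sphere and dot product representations of graphs}, Discrete Comput. Geom. 47 (2012), 548--568.

\bibitem[MM14]{MM} C. McDiarmid and T. M\"uller, \emph{The number of disk graphs}, European J. Combin. 35 (2014), 413--431.

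\bibitem[McM70]{McM} P. McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika 17 (1970), 179--184.

\bibitem[Mil64]{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[Mn\"e88]{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[PR93]{PR} R. Pollack and M.-F. Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris S\'er. I 316 (1993), 573--577.

\bibitem[Sau21]{Sa} L. Sauermann, \emph{On the speed of algebraically defined graph classes}, Adv. Math. 380 (2021), 107593.

\bibitem[Tys00]{Ty} A. Tyszka, \emph{Discrete versions of the Beckman--Quarles theorem}, Aequationes Math. 59 (2000), 124--133.

\bibitem[War68]{Wa} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.

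\end{thebibliography}
\end{document}
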